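\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{question}[lem]{Question}
\newtheorem{construction}[lem]{Construction}
\newtheorem{notn}[lem]{Notation}
\newtheorem{fact}[lem]{Fact}
\newtheorem{para}[lem]{}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{lem}

\newcommand{\s}{\mathfrak S}
\newcommand{\m}{\mathfrak m}
\newcommand{\q}{\mathfrak q}
\newcommand{\catd}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\shift}{\mathsf{\Sigma}}
\newcommand{\lotimes}{\otimes^{\mathbf L}_R}
\newcommand{\RHom}{\mathbf R\!\operatorname{Hom}_R}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
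\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\soc}{Soc}
\DeclareMathOperator{\depth}{depth}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Counting semidualizing complexes]{Counting semidualizing complexes: effective bounds and their order of growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D02, 13D09, 13D10, 13E10, 13H15}

\begin{abstract}
We give an explicit bound for the number of semidualizing complexes over an arbitrary local ring, making the finiteness theorem of Nasseh and Sather-Wagstaff effective. For Cohen-Macaulay rings of multiplicity at most $e$, we show that the largest possible number is $2^{e^{2+o(1)}}$, and that it is $2^{\Theta(e^2)}$ for the standard graded ones. The lower bounds come from deformations of tensor products of artinian algebras. The same construction shows that there is no bound in terms of the type alone.
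\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\begin{convention}
Throughout, $(R,\m,k)$ denotes a commutative noetherian local ring.
\end{convention}

A finitely generated $R$-module $C$ is \emph{semidualizing} if $\Hom_R(C,C)\cong R$ and $\Ext^i_R(C,C)=0$ for all $i\geq1$. The notion goes back to Foxby~\cite{foxby} and Vasconcelos~\cite{vasc}, and it extends to complexes~\cite{chr}. We write $\s(R)$ for the set of shift-isomorphism classes of semidualizing $R$-complexes. Background is collected in Appendix~\ref{app}.

Vasconcelos asked whether a Cohen-Macaulay local ring has only finitely many semidualizing modules. Christensen and Sather-Wagstaff~\cite{csw} settled the case of rings containing a field. Nasseh and Sather-Wagstaff~\cite[Theorem~A]{nsw} then proved that $\s(R)$ is finite for every local ring. Their theorem leaves the following question.

\begin{question}\label{q1}
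How large can $\s(R)$ be?
\end{question}

One has $|\s(R)|\leq2$ if $R$ is Golod or has embedding codepth at most $3$; see~\cite{nsw3}. Gerko~\cite{gerko} and Altmann and Sather-Wagstaff~\cite{asw} bound the lengths of strongly Tor-independent sequences, and Sather-Wagstaff~\cite{swlower} obtains lower bounds for $|\s(R)|$ from chains, under a transitivity hypothesis. We know of no explicit upper bound in the literature that covers all artinian rings. Our first result covers all local rings.

\begin{intthm}\label{thmA}
Set $d=\dim(R)$, and let $\mu=\sum_{i\leq d+2}\dim_k\Ext_R^i(k,R)$. Let $K$ be the Koszul complex on a system of parameters generating an ideal $\q$. Choose $n\geq1$ such that the subcomplex of $K$ with terms $\q^{n-i}K_i$ is exact, and let $\ell$ be the total length of the quotient complex. Then
$$|\s(R)|\leq(7\mu)^{2\ell\mu}.$$
\end{intthm}

Every sufficiently large $n$ is allowed here; see Fact~\ref{serre}. In the setting of Vasconcelos' question we obtain much smaller bounds. The ring need not contain a field.

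\begin{intthm}\label{thmB}
Let $R$ be Cohen-Macaulay of multiplicity $e$ and type $r$.
\begin{enumerate}[\rm(a)]
\item One has $|\s(R)|\leq(12\sqrt e)^{re}$.
\item For each integer $\lambda\geq e$, there are at most $4^{e\lambda}$ isomorphism classes of semidualizing $R$-modules of multiplicity at most $\lambda$.
\item If $R$ is generically Gorenstein, or is the localization of a standard graded algebra over a field at its irrelevant ideal, then $|\s(R)|\leq4^{e^2}$.
\end{enumerate}
\end{intthm}

The standard examples are far below these bounds. A tensor product of $n$ non-Gorenstein artinian algebras has $2^n$ evident semidualizing modules, and its length is at least $3^n$. Nevertheless, the quadratic exponent cannot be lowered.

\begin{intthm}\label{thmC}
Let $k$ be an uncountable algebraically closed field.
\begin{enumerate}[\rm(a)]
\item For each $m\geq1$, there is a standard graded $k$-algebra $R$ with Hilbert series $(1+(12m-3)T)^2$ such that $|\s(R)|\geq2^{m^4}$.
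\item For each $n\geq1$, there is an artinian local $k$-algebra $R$ of type $64$ such that $|\s(R)|>n$.
\end{enumerate}
\end{intthm}

Let $\sigma(e)$ be the maximum of $|\s(R)|$ over all Cohen-Macaulay local rings of multiplicity at most $e$, and let $\sigma_{\mathrm{gr}}(e)$ be the maximum over the standard graded ones. Since $r\leq e$, Theorems~\ref{thmB} and~\ref{thmC} give the following answer to Question~\ref{q1}:
\begin{align*}
\lfloor\sqrt e/12\rfloor^4&\leq\log_2\sigma_{\mathrm{gr}}(e)\leq2e^2,\\
\lfloor\sqrt e/12\rfloor^4&\leq\log_2\sigma(e)\leq e^2\log_2(12\sqrt e).
\end{align*}
The first line is sharp up to a constant factor. We do not know whether the logarithmic factor in the second line can be removed. By Theorem~\ref{thmB}(b), it can only be needed for modules whose multiplicity is much larger than that of the ring; see~\cite{cooper} for work on these multiplicities. Theorem~\ref{thmC}(b) shows that $e$ cannot be eliminated from Theorem~\ref{thmB}(a).

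The proofs in~\cite{csw,nsw} follow Happel~\cite{happel}: a module without self-extensions has an open orbit in a variety of modules, and there are finitely many open orbits. We keep two ideas from~\cite{nsw}, namely passing to a Koszul complex and bounding Betti numbers by Bass numbers. In place of orbits, Section~\ref{sec2} attaches to each semidualizing complex a polynomial of bounded degree, and shows that these polynomials are linearly independent. This way of counting is modeled on the bound for zero-patterns due to R\'onyai, Babai, and Ganapathy~\cite{rbg}. Theorems~\ref{thmA} and~\ref{thmB} are proved in~\ref{proofA} and~\ref{proofB}, without using the finiteness theorem.

For Theorem~\ref{thmC}, we start with a tensor product $Q\otimes_kQ$ and its semidualizing module $Q\otimes_k\Hom_k(Q,k)$. In Section~\ref{sec4} we deform the algebra so that each solution of a certain system of equations gives a module over it. Section~\ref{sec5} supplies systems with many solutions; see~\ref{proofCa} and~\ref{proofCb}. The first of these is adapted from Strassen's degeneration of matrix multiplication to independent scalar products~\cite{strassen}.

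\section{Polynomial Version of Happel's Argument}\label{sec2}

This section contains the two lemmas behind our upper bounds. A map between $R$-modules is \emph{affine} if it is the sum of an $R$-linear map and a constant.

\begin{lem}\label{count}
Let $P$ and $M_i,M'_i$ for $i=1,\ldots,c$ be $R$-modules of finite length. Let $\Psi_i\colon P\to\Hom_R(M_i,M'_i)$ be affine maps, let $p_1,\ldots,p_c\in P$, and set $\rho_{ij}=\len(\im\Psi_i(p_j))$. Assume that $\len(P)\leq N$, that $\rho_{jj}\leq\delta$ for all $j$, and that $\rho_{ij}<\rho_{jj}$ whenever $i\neq j$. Then $c\leq\binom{N+\delta}{N}$.
\end{lem}

\begin{proof}
We may assume that $R$ is complete. Cohen's theorem gives a discrete valuation ring $(O,v)$ and a local homomorphism $O\to R$ inducing an isomorphism on residue fields. (If $k$ has characteristic $0$, take $O=k[\![T]\!]$ with $T\mapsto0$.) Lengths over $O$ and over $R$ agree. Fix a surjection $O^N\to P$ and a preimage $y_j$ of each $p_j$.

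Choose an $O$-presentation matrix $A_i$ for $M'_i$ and generators of $M_i$ over $O$. Then $\Psi_i$ lifts to a matrix $B_i(y)$ whose entries are polynomials of degree at most $1$ in $y\in O^N$. The matrix $(A_i\mid B_i(y_j))$ presents the cokernel of $\Psi_i(p_j)$, so the least valuation of its maximal minors is $\len(M'_i)-\rho_{ij}$.

The image of $\Psi_i(p_i)$ has length at most $\delta$, so it is generated by at most $\delta$ columns of $B_i(y_i)$. The least valuation at $y_i$ is therefore attained by a minor using at most $\delta$ columns of $B_i$. This minor is a polynomial $f_i(y)$ of degree at most $\delta$ with
$$v(f_i(y_i))=\len(M'_i)-\rho_{ii},\qquad v(f_i(y_j))>\len(M'_i)-\rho_{jj}\quad\text{for }j\neq i.$$
In the expansion of $\det(f_i(y_j))$, the diagonal term has smaller valuation than every other term. Hence the determinant is non-zero, and $f_1,\ldots,f_c$ are linearly independent over the fraction field of $O$. The polynomials of degree at most $\delta$ in $N$ variables form a space of dimension $\binom{N+\delta}{N}$.
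\end{proof}

The strict inequalities needed in Lemma~\ref{count} come from the next result.

\begin{lem}\label{dich}
Let $f\colon C\to C'$ be a morphism in $\catd(R)$ between semidualizing complexes. If $\Tor^R_*(k,f)\neq0$, then $\Tor^R_*(k,f)$ is injective and $\Ext_R^*(k,f)$ is surjective.
\end{lem}

\begin{proof}
For a complex $M$, view $c\in\Tor_i^R(k,M)$ as a morphism $\shift^ik\to k\lotimes M$ in $\catd(k)$, hence in $\catd(R)$. For $x\colon k\to\shift^jR$, set $x\cdot c=(x\lotimes M)\circ c$. This defines a pairing
$$\Ext_R^*(k,R)\times\Tor_*^R(k,M)\to\Ext_R^*(k,M)$$
that is natural in $M$. If $M$ is semidualizing, then homothety and adjunction show that $x\mapsto x\lotimes M$ is a bijection $\Ext^*_R(k,R)\to\Ext^*_R(k\lotimes M,M)$. A non-zero homogeneous $c$ is a split monomorphism, so in this case
$$\Ext_R^*(k,R)\cdot c=\Ext_R^*(k,M)\neq0.$$
Thus, for every non-zero homogeneous $c\in\Tor^R_*(k,C)$, the image of $\Ext^*_R(k,f)$ equals $\Ext_R^*(k,R)\cdot f(c)$. Choosing $c$ with $f(c)\neq0$ shows that this image is $\Ext^*_R(k,C')$. As this is non-zero, we have $f(c)\neq0$ for every such $c$.
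\end{proof}

\section{Bounding the Number of Semidualizing Complexes}\label{sec3}

In this section we prove Theorems~\ref{thmA} and~\ref{thmB}. Both proofs use the standard estimate $\binom{u+v}{u}\leq(3(1+v/u))^u$.

\begin{para}[Proof of Theorem~\ref{thmA}]\label{proofA}
By Fact~\ref{base}, we may assume that $R$ is complete. Set $s=d-\depth(R)$, and use the notation of Fact~\ref{dual}. Shift each semidualizing complex $C$ so that $\inf(C)=0$; then $\sup(C)\leq s$ by Fact~\ref{amp}. Let $X$ be the quotient of $K$ from the statement. It is quasiisomorphic to $K$, it is annihilated by $\q^n$, and $X_0=R/\q^n$.

We have $\beta_i(C^\dagger)\leq\beta_i(D)$ and $\sum_{i\leq s+2}\beta_i(D)=\mu$. So there are at most $2^\mu$ possibilities for the sequence $b_i=\beta_i(C^\dagger)$, $0\leq i\leq s+2$. Fix one, and consider only the complexes having this sequence. By~\eqref{poincare}, they also share the numbers $\beta_i(C)$ for $i\leq s+2$.

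Let $C,C'$ be two such complexes. Let $F$ and $G$ be minimal free resolutions of $C$ and $(C')^\dagger$, with chosen bases, and set $T=F\otimes_RG\otimes_RX$. Fact~\ref{dual} and the self-duality of $K$ give $(G\otimes_RX)^\vee\simeq\shift^{-s}C'\otimes_RK$. By adjunction, there are isomorphisms
\begin{equation}\label{eqdual}
\HH_{s+i}(Y\lotimes(G\otimes_RX))^\vee\cong\Ext^i_R(Y,C'\otimes_RK)
\end{equation}
natural in the complex $Y$.

For each $C'$, choose a non-zero $R$-linear map $\zeta_{C'}\colon\HH_0(C'\otimes_RK)\to k$. By~\eqref{eqdual} with $Y=R$, it corresponds to the class of a cycle $z_{C'}\in(G\otimes_RX)_s$, and this class is annihilated by $\m$. For each $C$, choose $\epsilon_C\in F_0$ with $\zeta_C(\epsilon_C)\neq0$. By naturality, the class $[\epsilon_C\otimes z_{C'}]\in\HH_s(T)$ corresponds to the functional $f\mapsto\zeta_{C'}(f(\epsilon_C))$ on $\Ext_R^0(C,C'\otimes_RK)$. Consider the condition
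\begin{equation}\label{test}
\HH_{s+1}(T)=0\qquad\text{and}\qquad[\epsilon_C\otimes z_{C'}]\neq0.
\end{equation}
It holds when $C=C'$. Indeed, $\Ext^1_R(C,C\otimes_RK)\cong\HH_{-1}(K)=0$, and the functional does not vanish on the natural map $C\to C\otimes_RK$.

We claim, conversely, that~\eqref{test} implies $C\simeq C'$. Let $y_1,\ldots,y_d$ be the system of parameters, and set $M^{(j)}=\RHom(C,C')\otimes_RK(y_1,\ldots,y_j)$. By~\eqref{eqdual} we have $\HH_{-1}(M^{(d)})=0$. The Koszul long exact sequences and Nakayama's lemma give $\HH_{-1}(M^{(j)})=0$ for all $j$. Hence each map $\HH_0(M^{(j-1)})\to\HH_0(M^{(j)})$ is surjective, and every morphism $C\to C'\otimes_RK$ lifts to $C'$. So there is a morphism $f\colon C\to C'$ with $\zeta_{C'}(f(\epsilon_C))\neq0$, whence $\Tor_0^R(k,f)\neq0$. By Lemma~\ref{dich}, the map $\Tor_i^R(k,f)$ is injective for all $i$, hence bijective for $i\leq s+2$. The cone of $f$ therefore has no homology in degrees at most $s+2$. It has none in degrees above $s+1$ either, and the claim follows.

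To apply Lemma~\ref{count}, set
$$P=\bigoplus_{i=1}^{s+2}\Hom_R(R^{b_i},(R/\q^n)^{b_{i-1}})\oplus\bigoplus_{i=0}^sX_{s-i}^{b_i}.$$
Then $\len(P)\leq\ell(\sum_ib_i)^2\leq\ell\mu^2$. The differentials of $G$ modulo $\q^n$, together with $z_{C'}$, define a point $p_{C'}\in P$. The modules $T_i$ for $i\leq s+2$ do not depend on $C$ or $C'$. For fixed $C$, the map
\begin{gather*}
T_{s+2}\oplus T_{s+1}\oplus R/\q^n\to T_{s+1}\oplus T_s\\
(u,v,c)\mapsto(\partial u,\ \partial v+c\,\epsilon_C\otimes z_{C'})
\end{gather*}
is the value at $p_{C'}$ of an affine function $\Psi_C$ on $P$. Its image has length
$$\len(T_{s+1})-\len(\HH_{s+1}(T))+\len(R[\epsilon_C\otimes z_{C'}]).$$
This is at most $\len(T_{s+1})+1$, with equality exactly when~\eqref{test} holds. Also, $\len(T_{s+1})\leq\ell\mu$ by~\eqref{poincare}.

Thus Lemma~\ref{count} applies, with $N=\ell\mu^2$ and $\delta=2\ell\mu$, to any finite list of pairwise non-isomorphic complexes with the given $b_i$. We conclude that
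$$|\s(R)|\leq2^\mu\binom{\ell\mu^2+2\ell\mu}{2\ell\mu}\leq2^\mu(3(1+\mu/2))^{2\ell\mu}\leq(7\mu)^{2\ell\mu},$$
as desired. \qed
\end{para}

Over an artinian ring, we save many variables by recording a module as the image of a map from a free module to an injective one.

\begin{prop}\label{artin}
Let $R$ be artinian of length $e$ and type $r$, and set $\beta=\lfloor\sqrt{re}\rfloor$. The number of isomorphism classes of semidualizing $R$-modules of length at most $\lambda$ is at most $2r\binom{re+\beta\lambda}{re}$.
\end{prop}

\begin{proof}
Here $D$ is the injective hull of $k$. Let $C$ be semidualizing, and set $a=\beta_0(C)$ and $b=\beta_0(C^\dagger)=\dim_k\soc(C)$. Then $ab=r$ and $\len(C^\dagger)=\len(C)$. Let $\Omega\subseteq R^a$ and $\Omega'\subseteq R^b$ be the first syzygies of $C$ and $C^\dagger$. Since $\Tor_1^R(\Omega,C^\dagger)\cong\Tor_2^R(C,C^\dagger)=0$, the module $\Omega\otimes_R\Omega'$ embeds in $\Omega^b\subseteq R^{ab}$. Hence
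$$\beta_1(C)\beta_1(C^\dagger)\leq\len(\Omega\otimes_R\Omega')\leq re.$$
So one of $C$ and $C^\dagger$ has first Betti number at most $\beta$. There are at most $r$ choices for $a$, and $C^{\dagger\dagger}\cong C$. It therefore suffices to consider pairwise non-isomorphic semidualizing modules $C_1,\ldots,C_c$ with $\beta_0(C_i)=a$, $\beta_1(C_i)\leq\beta$, and $\len(C_i)\leq\lambda$, and to show that $c\leq\binom{re+\beta\lambda}{re}$.

Choose exact sequences
$$F_i\xrightarrow{\partial'_i}R^\beta\xrightarrow{\partial_i}R^a\xrightarrow{\epsilon_i}C_i\to0$$
with $F_i$ finite free, and choose embeddings $C_i\subseteq D^b$. Let $p_i$ be the composite $R^a\to C_i\to D^b$. It lies in $P=\Hom_R(R^a,D^b)$, which has length $re$. Let $Z\subseteq\End_R(R^a)$ consist of the matrices $u$ with $u_{11}\in\m$. For $p\in P$, define
\begin{gather*}
\Psi_i(p)\colon Z\oplus\Hom_R(R^\beta,R^a)\to\Hom_R(R^\beta,D^b)\oplus\Hom_R(F_i,D^b)\\
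(u,w)\mapsto(pu\partial_i,\ pw\partial_i').
\end{gather*}
The length $\rho_{ij}$ of $\im\Psi_i(p_j)$ is the sum of the lengths of the two images in the complex
\begin{equation}\label{three}
Z\xrightarrow{u\mapsto\epsilon_ju\partial_i}\Hom_R(R^\beta,C_j)\xrightarrow{-\circ\partial_i'}\Hom_R(F_i,C_j).
\end{equation}
Thus $\rho_{ij}\leq\beta\len(C_j)$, with equality if and only if~\eqref{three} is exact. By Lemma~\ref{count}, it remains to show that this happens exactly when $i=j$.

If $i=j$, then $\Ext_R^1(C_i,C_i)=0$ shows that each cycle is $\epsilon_iu\partial_i$ for some $u\in\End_R(R^a)$. We may replace $u$ by $u-u_{11}\operatorname{id}\in Z$, so~\eqref{three} is exact.

Conversely, if~\eqref{three} is exact, then the cycle $\epsilon_j\partial_i$ equals $\epsilon_ju\partial_i$ for some $u\in Z$. So $\epsilon_j(\operatorname{id}-u)$ induces a map $f\colon C_i\to C_j$ with $k\otimes_Rf\neq0$. By Lemma~\ref{dich}, the map $k\otimes_Rf$ is injective and $\soc(f)$ is surjective. Both are then bijective, by dimension. Hence $f$ is an isomorphism, and $i=j$.
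\end{proof}

The next lemma combines two known ideas: rigid modules can be graded (compare~\cite[Section~6]{kmv}), and Hilbert series are multiplicative for Tor-independent modules~\cite{ab}.

\begin{lem}\label{graded}
Let $R$ be an artinian standard graded algebra over an algebraically closed field $k$. Each semidualizing $R$-module $C$ has $\len(C)=\len(R)$.
\end{lem}

\begin{proof}
Let $\alpha\in k^\times$ act on $R$ by the automorphism $h_\alpha$ that multiplies $R_i$ by $\alpha^i$. The induced action on the finite set $\s(R)$ is trivial, because $k^\times$ is divisible. So the algebraic group
$$\{(\alpha,\phi)\in k^\times\times\operatorname{GL}_k(C)\mid\phi(xc)=h_\alpha(x)\phi(c)\text{ for all }x\in R,\ c\in C\}$$
maps onto $k^\times$, and so does a maximal torus of it~\cite[11.14]{borel}. Hence it has a cocharacter $\alpha\mapsto(\alpha^n,\phi_\alpha)$ with $n\geq1$. After we multiply the degrees in $R$ by $n$, the weight spaces make $C$ a graded module.

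Give $D=\Hom_k(R,k)$ and $C^\dagger$ the dual gradings, and write $H_M$ for the Hilbert series of $M$. Let $F$ be the minimal graded free resolution of $C$, and consider the formal Laurent series $p=\sum_i(-1)^iH_{k\otimes_RF_i}$. Since $F\otimes_RC^\dagger$ resolves $D$, we have $H_C=pH_R$ and $H_D=pH_{C^\dagger}$. Thus $H_CH_{C^\dagger}=H_RH_D$. Evaluating these Laurent polynomials at $1$ gives $\len(C)^2=\len(R)^2$.
\end{proof}

\begin{para}[Proof of Theorem~\ref{thmB}]\label{proofB}
By Fact~\ref{amp}, we are counting maximal Cohen-Macaulay modules. Pass to $R[T]_{\m R[T]}$ and factor out a minimal reduction of the maximal ideal. The result is artinian of length $e$ and type $r$. Base change is injective on $\s(R)$ by Fact~\ref{base}, and it converts multiplicities to lengths. So for (a) and (b) we may assume that $R$ is artinian. We may also assume that $e\geq2$, so that $r\leq e-1$.

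(a) In the notation of the proof of Proposition~\ref{artin}, we have $\len(C)=\len(C^\dagger)\leq\min(a,b)e\leq e\sqrt r$. Take $\lambda=\lfloor e\sqrt r\rfloor$. Then $\beta\lambda\leq re\sqrt e$, so
$$|\s(R)|\leq2r(3(1+\sqrt e))^{re}\leq(12\sqrt e)^{re}.$$

(b) Since $\beta\leq e$ and $2r\leq2^r$, the bound in Proposition~\ref{artin} is at most $2^{r+re+e\lambda}\leq2^{e^2+e\lambda}\leq4^{e\lambda}$.

(c) By (b), it suffices to show that each semidualizing module $C$ has multiplicity $e$. If $R$ is generically Gorenstein, then $C_{\mathfrak p}\cong R_{\mathfrak p}$ for each minimal prime $\mathfrak p$ by Fact~\ref{amp}, and the associativity formula applies. In the graded case, extend the field to its algebraic closure, factor out a linear system of parameters, and use Lemma~\ref{graded}. \qed
\end{para}

\section{Deformations of Tensor Products}\label{sec4}

In this section we reduce Theorem~\ref{thmC} to counting solutions of equations; see Proposition~\ref{many}. Here and in the next section, $k$ is an uncountable algebraically closed field, $\otimes=\otimes_k$, and $(-)^*=\Hom_k(-,k)$.

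\begin{notn}\label{setup}
Fix an integer $h\geq3$, a finite dimensional commutative local $k$-algebra $\Lambda$, and a faithful finitely generated $\Lambda$-module $N$ with $k$-basis $(v_i)$. Set $E=\End_\Lambda(N)$ and $\cE=E\otimes E^{\mathrm{op}}$. Two families $\pi=(\pi_i)$ and $\kappa=(\kappa_j)$ in $\Hom_\Lambda(N,E)$, indexed like the basis, determine a $k$-linear map $L\colon\cE\to\cE$ by
\begin{equation}\label{L}
L(\phi\otimes\psi)=\sum_{i,j}\pi_i(\phi v_j)\otimes\kappa_j(\psi v_i).
\end{equation}
Consider tuples $\omega=(\pi^s,\kappa^s,X_s)_{s\in\mathbb Z/h}$ with $X_s\in\cE$, and let $L_s$ be the map determined by $(\pi^s,\kappa^s)$. Let $\cZ$ be the set of tuples such that each $1+X_s$ is invertible and
\begin{equation}\label{system}
X_{s+1}=L_s\big((1+X_s)^{-1}\big)\qquad\text{for all }s\in\mathbb Z/h.
\end{equation}
This is a locally closed subset of a vector space, and $0\in\cZ$. We call the maps $\pi^s_i$ and $\kappa^s_j$ the \emph{coefficients} of $\omega$.
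\end{notn}

\subsection*{The Algebras and Their Modules}

\begin{notn}
Let $U=\bigoplus_{s\in\mathbb Z/h}U_s$, where each $U_s$ is a copy of $N$ with basis $(v_i^s)$. Write $u_s$ for the component of $u\in U$ in $U_s$. Let $Q=\Lambda\ltimes U$ be the trivial extension. Its dualizing module is $Q^*=U^*\oplus\Lambda^*$. Here $U\Lambda^*=0$, and for $w\in U$ and $\beta\in U^*$ the product $w\beta\in\Lambda^*$ is $\lambda\mapsto\beta(\lambda w)$.

By flat base change, $B=Q\otimes Q^*$ is semidualizing over $A=Q\otimes Q$. Grade these as follows:
\begin{align*}
A_0&=\Lambda\otimes\Lambda& A_1&=(U\otimes\Lambda)\oplus(\Lambda\otimes U)& A_2&=U\otimes U\\
B_0&=\Lambda\otimes U^*& B_1&=(U\otimes U^*)\oplus(\Lambda\otimes\Lambda^*)& B_2&=U\otimes\Lambda^*.
\end{align*}
\end{notn}

\begin{construction}\label{constr}
Let $\omega\in\cZ$. Define symmetric $\Lambda$-bilinear maps $p^s_i\colon U\times U\to U_{s+1}$ by
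$$p_i^s(u,u')=\pi_i^s(u_s)(u'_{s+1})+\pi_i^s(u'_s)(u_{s+1}),$$
and define $q_j^s$ from $\kappa_j^s$ in the same way. Set
$$p(u,u')=\sum_{s,i}p_i^s(u,u')\otimes v_i^s,\qquad q(w,w')=\sum_{s,j}v_j^s\otimes q_j^s(w,w').$$
We write the old products by juxtaposition and the new ones with $*$. Let $A(\omega)$ be the $A_0$-algebra obtained from $A$ by setting
$$(u\otimes1)*(u'\otimes1)=p(u,u'),\qquad(1\otimes w)*(1\otimes w')=q(w,w')$$
and keeping $(u\otimes1)*(1\otimes w)=u\otimes w$. The product $A_1\times A_1\to A_2$ is symmetric and $A_0$-bilinear, and $A_3=0$. So $A(\omega)$ is a commutative, associative, graded local $k$-algebra. It depends only on the coefficients of $\omega$.

Next, place $X_s$ in $\End_\Lambda(U_s)\otimes\End_\Lambda(U_s)^{\mathrm{op}}$, and consider the unit $x=1+\sum_sX_s$ of the algebra $\big(\prod_s\End_\Lambda(U_s)\big)\otimes\big(\prod_s\End_\Lambda(U_s)\big)^{\mathrm{op}}$. An element $\phi\otimes\psi$ of this algebra gives the operator $\phi\otimes\psi$ on $U\otimes U$ and the operator $\phi\otimes\psi^*$ on $U\otimes U^*$. Let $g$ and $\gamma$ be the respective operators given by $x$. The second assignment is a ring homomorphism, so $\gamma^{-1}$ exists and is given by $x^{-1}$.

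For $u,u',w\in U$, $\beta\in U^*$, $\xi\in U\otimes U^*$, and $z\in A_2$, set
\begin{align*}
(u\otimes1)*(1\otimes\beta)&=u\otimes\beta\\
(1\otimes w)*(1\otimes\beta)&=1\otimes w\beta+\gamma^{-1}\Big(\sum_{s,j}v_j^s\otimes\big(\beta\circ q_j^s(w,-)\big)\Big)\\
(u\otimes1)*(u'\otimes\beta)&=p(u,u')(1\otimes\beta)\\
(1\otimes w)*\xi&=(1\otimes w)\gamma(\xi)\\
z*(1\otimes\beta)&=g(z)(1\otimes\beta).
\end{align*}
Extend these rules $A_0$-bilinearly. Keep the old action of $A_0$, and the old action on $(\Lambda\otimes\Lambda^*)\oplus B_2$. Denote the result by $B(\omega)$. All structure constants are regular functions on $\cZ$, and we have $A(0)=A$ and $B(0)=B$.
\end{construction}

\begin{lem}\label{module}
For each $\omega\in\cZ$, these rules make $B(\omega)$ a graded $A(\omega)$-module.
\end{lem}

\begin{proof}
The map $g$ is the identity on $U_s\otimes U_{s'}$ for $s\neq s'$. Hence $g\circ p=p$ and $g\circ q=q$. Write $x^{-1}=\sum_l\phi_l\otimes\psi_l$, where $\phi_l$ and $\psi_l$ preserve each $U_s$. We claim that
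\begin{equation}\label{key}
g(u\otimes w)=u\otimes w+\sum_{l}\sum_{s,i}\sum_{s',j}p_i^s(u,\phi_lv_j^{s'})\otimes q_j^{s'}(w,\psi_lv_i^s).
\end{equation}
A summand vanishes unless $s'\in\{s,s+1\}$ and $s\in\{s',s'+1\}$. As $h\geq3$, this forces $s=s'$. By~\eqref{L}, the summands with $s=s'$ fixed add up to the value of $L_s((1+X_s)^{-1})$ on $u_{s+1}\otimes w_{s+1}$. So the claim follows from~\eqref{system}.

For degree reasons, we need only check that $y*(y'*b)=(y*y')*b$ for $y,y'\in A_1$ and $b=1\otimes\beta$. Note that $v(\beta\circ\psi)=(\psi v)\beta$ for all $v\in U$ and $\psi\in\End_\Lambda(U)$. Using this, we compute
\begin{align*}
(u\otimes1)*((u'\otimes1)*b)&=p(u,u')b=g(p(u,u'))b\\
(1\otimes w')*((1\otimes w)*b)&=q(w,w')b=g(q(w,w'))b\\
(1\otimes w)*((u\otimes1)*b)&=(1\otimes w)\gamma(u\otimes\beta)=g(u\otimes w)b.
\end{align*}
In the remaining case, we have
\begin{align*}
(u\otimes1)*((1\otimes w)*b)
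&=u\otimes w\beta+\sum_{l,s',j}(u\otimes1)*\Big(\phi_lv_j^{s'}\otimes\big(\beta\circ q_j^{s'}(w,\psi_l(-))\big)\Big)\\
&=u\otimes w\beta+\sum_{l,s,i,s',j}p_i^s(u,\phi_lv_j^{s'})\otimes q_j^{s'}(w,\psi_lv_i^s)\beta,
\end{align*}
and this equals $g(u\otimes w)b$ by~\eqref{key}.
\end{proof}

\subsection*{Distinguishing and Counting the Modules}

\begin{lem}\label{distinct}
Let $\omega,\omega'\in\cZ$ have the same coefficients. If $B(\omega)$ is semidualizing and $B(\omega)\cong B(\omega')$, then $X_s$ and $X'_s$ agree on $\soc(N)\otimes\soc(N)$ for all $s$.
\end{lem}

\begin{proof}
Decompose an isomorphism and its inverse into homogeneous components $f_i$ and $f'_i$. Then $\sum_if'_{-i}f_i=1$ in the local ring $\End(B(\omega))\cong A(\omega)$, so some $f_i$ is an isomorphism. Necessarily $i=0$. Thus we have a homogeneous $A_0$-linear automorphism $f$ of $B$ such that
$$f(g(z)b)=g'(z)f(b)\qquad\text{for all }z\in A_2,\ b\in B_0.$$

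Set $V=\soc(U)$ and $V_s=\soc(U_s)$. Over $A_0$, the module $B_0$ has top $V^*$ and the module $B_2$ has socle $V$. The old action identifies $V\otimes V\subseteq A_2$ with $\Hom_k(V^*,V)$. Since $f$ induces automorphisms of this top and socle, there are $\alpha,\alpha'\in\operatorname{GL}(V)$ with $g'=(\alpha\otimes\alpha')g$ on $V\otimes V$.

Both $g$ and $g'$ are the identity on $V_s\otimes V_{s'}$ for $s\neq s'$, hence so is $\alpha\otimes\alpha'$. Therefore $\alpha$ and $\alpha'$ act on each $V_s$ by scalars $\alpha_s$ and $\alpha'_s$, with $\alpha_s\alpha'_{s'}=1$ for $s\neq s'$. As $h\geq3$, all the $\alpha_s$ are equal, and $\alpha\otimes\alpha'=1$. So $g=g'$ on $V\otimes V$.
\end{proof}

\begin{prop}\label{many}
Let $f\colon Y\to Y'$ be a dominant morphism of irreducible $k$-varieties, and let $\omega\colon Y\to\cZ$ be a morphism whose image contains $0$. Assume the following:
\begin{enumerate}[\rm(1)]
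\item the coefficients of $\omega(y)$ depend only on $f(y)$;
\item a general fibre of $f$ consists of $\Delta$ points, and the restrictions of $X_0$ to $\soc(N)\otimes\soc(N)$ at these points are pairwise distinct.
\end{enumerate}
Then for some $y\in Y$, the ring $A(\omega(y))$ has type $(h\dim_k\soc(N))^2$ and has at least $\Delta$ pairwise non-isomorphic semidualizing modules.
\end{prop}

\begin{proof}
The groups $\Ext^i_{A(\omega)}(B(\omega),B(\omega))$ are computed by the bar complex, with terms $\Hom_k(A^{\otimes i}\otimes B,B)$ and differentials depending regularly on $\omega$. So their dimensions are upper semicontinuous. The same holds for the dimensions of the annihilator of $B(\omega)$ and of the socle of $A(\omega)$. Hence, outside a countable union of proper closed subsets of $Y$, none of these dimensions exceeds its value at $\omega=0$.

At such a point, $B(\omega)$ is faithful, its endomorphism ring has dimension at most $\dim_k(A)$, and its higher self-extensions vanish. So it is semidualizing. The socle of $A(\omega)$ always contains $\soc(U)\otimes\soc(U)$. Equality holds at $\omega=0$ because $U$ is faithful, so it holds at these points too.

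Since $\dim(Y)=\dim(Y')$, none of the excluded closed subsets has dense image in $Y'$. As $k$ is uncountable, some fibre as in (2) avoids all of them. Its points give $\Delta$ semidualizing modules over a single ring, and these are pairwise non-isomorphic by Lemma~\ref{distinct}.
\end{proof}

\section{Rings with Many Semidualizing Modules}\label{sec5}

We now prove Theorem~\ref{thmC}, beginning with the quadratic map used for part (a).

\begin{notn}
Set $I=\{1,\ldots,m\}^2$, and let $\mathcal M$ be the space of $I\times I$ matrices over $k$, of dimension $m^4$. Entries with indices out of range are read as $0$. For $S\in\mathcal M$, define $S^\sharp,\Phi(S)\in\mathcal M$ by
\begin{align*}
S^\sharp[(i,j),(i',j')]&=S[(i,i'),(j,j')]\\
\Phi(S)[(i,j),(i',j')]&=\sum_{u,u'\in\mathbb Z}S[(i,j+u),(i',j'+u')]\,S[(i+u,j),(i'+u',j')].
\end{align*}
Note that $S^{\sharp\sharp}=S$.
\end{notn}

\begin{lem}\label{aniso}
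If $S\neq0$, then $\Phi(S)\neq0$.
\end{lem}

\begin{proof}
To the position $[(i,j),(i',j')]$ attach the vector $w=(i-j,i'-j')\in\mathbb Z^2$. Among the non-zero entries of $S$, choose one with $\|w\|$ maximal. In the sum defining the same entry of $\Phi(S)$, the two factors have vectors $w-(u,u')$ and $w+(u,u')$. Unless $u=u'=0$, one of these is longer than $w$, by the parallelogram law. So this entry of $\Phi(S)$ is the square of the chosen entry of $S$.
\end{proof}

\begin{para}[Proof of Theorem~\ref{thmC}(a)]\label{proofCa}
Take $h=3$ and $\Lambda=k$. Let $N$ have a basis indexed by the set of $4m-1$ symbols
$$J=\{a_1,\ldots,a_m,\ b_2,\ldots,b_{2m},\ c_1,\ldots,c_m\}.$$
Each $A(\omega)$ is then standard graded with Hilbert series $(1+(12m-3)T)^2$.

Identify $\cE$ with the algebra of $J^2\times J^2$ matrices by sending $\phi\otimes\psi$ to the Kronecker product $\phi\otimes\psi^{\mathsf T}$. Then~\eqref{L} reads
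\begin{equation}\label{Lmatrix}
L(M)=\sum_{x,z\in J^2}M[x,z]\,P_x\otimes P'_z,
\end{equation}
where $P_x=\pi_{x_2}(v_{x_1})$ and $P'_z=\kappa_{z_1}(v_{z_2})^{\mathsf T}$. So choosing the coefficients amounts to choosing arbitrary $J\times J$ matrices $P_x$ and $P'_z$.

Write $\varepsilon(-,-)$ for the $J\times J$ matrix units. For $(i,j)\in I$ and $S\in\mathcal M$, set
\begin{align*}
G_{(i,j)}&=\varepsilon(a_i,c_j)& H_{(i,j)}&=\varepsilon(a_i,b_{i+j})+\varepsilon(b_{i+j},c_j)\\
\alpha(S)&=\sum_{x,z\in I}S[x,z]\,G_x\otimes G_z& \eta(S)&=\sum_{x,z\in I}S[x,z]\,H_x\otimes H_z.
\end{align*}
The product $H_{(i,j)}H_{(i',j')}$ equals $G_{(i,j')}$ if $i+j=i'+j'$, and is $0$ otherwise. Hence
$$\alpha(S)^2=0,\qquad\eta(S)^2=\alpha(\Phi(S)),\qquad\eta(S)^3=0.$$
For $x\in I$, put $a_x=(a_{x_1},a_{x_2})$ and $c_x=(c_{x_1},c_{x_2})$. Define $\rho,\rho_0\colon\cE\to\mathcal M$ by $\rho(M)[x,z]=M[a_x,c_z]$ and $\rho_0(M)[x,z]=M[a_x,a_z]$. Then
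\begin{gather*}
\rho(\alpha(S))=S^\sharp,\qquad\rho(1)=\rho(\eta(S))=0,\\
\rho_0(1)=1,\qquad\rho_0(\alpha(S))=\rho_0(\eta(S))=0.
\end{gather*}

For $t\in k$ and $W\in\mathcal M$, set
$$L_0=-t^2\alpha\rho,\qquad L_1=-t^2\eta\rho,\qquad L_2(M)=t^2\alpha\big(\rho(M)+\rho_0(M)W\big).$$
These have the form~\eqref{Lmatrix}. Indeed, take $(P_{a_x},P'_{c_z})$ to be $(-tG_x,tG_z)$, $(-tH_x,tH_z)$, and $(tG_x,tG_z)$ respectively. For $L_2$ take also $P'_{a_z}=t\sum_{z'}W[z,z']G_{z'}$, and let all other matrices be $0$. Given $S\in\mathcal M$, set
$$X_0=t^2\alpha(S),\qquad X_1=t^4\alpha(S^\sharp),\qquad X_2=t^6\eta(S).$$
We have $(1+X_s)^{-1}=1-X_s+X_s^2$, so the identities above give
\begin{gather*}
L_0((1+X_0)^{-1})=X_1,\qquad L_1((1+X_1)^{-1})=X_2,\\
L_2((1+X_2)^{-1})=t^2\alpha(t^{12}\Phi(S)^\sharp+W).
\end{gather*}
Thus~\eqref{system} holds when $W=S-t^{12}\Phi(S)^\sharp$. This defines a morphism $\omega$ from $Y=k\times\mathcal M$ to $\cZ$ with $\omega(0,S)=0$. Its coefficients depend only on
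$$f(t,S)=(t,\,S-t^{12}\Phi(S)^\sharp)\in Y'=k\times\mathcal M.$$

For $t\neq0$, the fibre of $f$ over $(t,W)$ is defined by $m^4$ quadratic equations in $m^4$ unknowns. They have no solution at infinity, by Lemma~\ref{aniso}. By B\'ezout's theorem, the fibre is a finite scheme of length $2^{m^4}$. The Jacobian determinant of $f$ equals $1$ at $t=0$, so its zero locus has dimension less than $\dim(Y')$, and a general fibre is reduced. Finally, $X_0$ determines $S$ when $t\neq0$, and $\soc(N)=N$. So Proposition~\ref{many} applies with $\Delta=2^{m^4}$. \qed
\end{para}

To keep the type fixed, we use a module $N$ with many generators and a small socle.

\begin{para}[Proof of Theorem~\ref{thmC}(b)]\label{proofCb}
Take $h=4$, $\Lambda=k\ltimes k^n$, and $N=k\oplus\Lambda^*$. Then $(h\dim_k\soc(N))^2=64$. Let $v_0$ span the summand $k$, let $v_1,\ldots,v_n$ generate $\Lambda^*$, and let $v_{n+1}$ span $\soc(\Lambda^*)$. For $0\leq i\leq n$, the coordinate function $v_i^*\colon N\to k$ is $\Lambda$-linear. Set $f_i=v_i^*(-)v_0\in E$, and let $F$ be the span of $f_0,\ldots,f_n$. Then $f_if_j=\delta_{i0}f_j$, and the maximal ideal of $\Lambda$ annihilates $F$.

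Given $\theta\in\End_k(F)$ and $t\in k$, put $\tau=t^2$. Take $\pi_0=tv_0^*(-)f_0$ and $\kappa_j=tv_0^*(-)\theta(f_j)$ for $0\leq j\leq n$, and let the remaining coefficients be $0$. Then~\eqref{L} becomes
$$L(\phi\otimes\psi)=\tau\,v_0^*(\psi v_0)\,f_0\otimes\theta(f_0\phi).$$
Write $\xi\in F$ as $\xi'f_0+\xi''$, with $\xi'\in k$ and $\xi''$ in the span of $f_1,\ldots,f_n$. The element $X=\xi\otimes f_0$ satisfies $X^2=\xi'X$. If $\xi'\neq-1$, then $(1+X)^{-1}=1-X/(1+\xi')$, and so
$$L((1+X)^{-1})=f_0\otimes\frac{\tau\,\theta(f_0-\xi'')}{1+\xi'}.$$
Exchanging $\pi$ and $\kappa$ gives the same formula with the tensor factors exchanged. Use the first version and $X_s=\xi_s\otimes f_0$ for even $s$, and the second version and $X_s=f_0\otimes\xi_s$ for odd $s$. Then~\eqref{system} becomes
\begin{equation}\label{mobius}
\xi_{s+1}=\frac{\tau\,\theta_s(f_0-\xi_s'')}{1+\xi_s'}\qquad\text{for }s\in\mathbb Z/4.
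\end{equation}

Fix distinct $\lambda_1,\ldots,\lambda_n\in k$, and let $c\in k$. For $s=0,1,2$ and $1\leq i\leq n$, set
\begin{align*}
\theta_s(f_0)&=0& \theta_s(f_i)&=-f_i\\
\theta_3(f_0)&=cf_0+f_1+\cdots+f_n& \theta_3(f_i)&=-f_0-\lambda_if_i.
\end{align*}
Let $Y$ be the open set of pairs $(t,z)\in k^2$ where $1+\tau z$ and all $1+\tau z-\tau^4\lambda_i$ are non-zero. On $Y$, define
\begin{gather*}
y_i=\frac{\tau^4}{1+\tau z-\tau^4\lambda_i},\qquad b=\sum_{i=1}^n(1+\lambda_iy_i)f_i,\qquad c=z-\sum_{i=1}^ny_i,\\
\xi_0=\tau(zf_0+b),\qquad\xi_s=\frac{\tau^{s+1}b}{1+\tau z}\quad\text{for }s=1,2,3.
\end{gather*}
Equation~\eqref{mobius} is immediate for $s=0,1,2$. Moreover, $\xi_3=\sum_iy_if_i$, so
$$\tau\theta_3(f_0-\xi_3)=\tau\Big(\Big(c+\sum_iy_i\Big)f_0+b\Big)=\xi_0.$$
We obtain a morphism $\omega\colon Y\to\cZ$ with $\omega(0,z)=0$, whose coefficients depend only on $(t,c)\in Y'=k^2$.

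For $t\neq0$, the rational function $z\mapsto c$ has $n$ simple finite poles and a simple pole at infinity. So it is separable of degree $n+1$, and a general fibre of $Y\to Y'$ has $n+1$ points. These are distinguished by $X_0(v_0\otimes v_0)=\tau z\,v_0\otimes v_0$, where $v_0\in\soc(N)$. So Proposition~\ref{many} applies with $\Delta=n+1$. \qed
\end{para}

\appendix
\section{Semidualizing Complexes}\label{app}

We record our conventions and the known results used above.

\begin{defn}
Complexes are indexed homologically, and $\catd(R)$ is the derived category. We write $\inf(C)$ and $\sup(C)$ for the lowest and highest degrees in which $C$ has homology, and $\beta_i(C)=\dim_k\Tor_i^R(k,C)$. A complex $C$ is \emph{semidualizing} if its total homology is finitely generated and the homothety morphism $R\to\RHom(C,C)$ is an isomorphism in $\catd(R)$. It is \emph{dualizing} if it also has finite injective dimension. The Matlis dual is denoted $(-)^\vee$.
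\end{defn}

\begin{fact}[{\cite[(4.5), (4.9)]{fsw}}]\label{base}
If $R\to R'$ is a local homomorphism of finite flat dimension, then $C\mapsto R'\lotimes C$ induces an injective map $\s(R)\to\s(R')$.
\end{fact}

\begin{fact}[{\cite[Section~3 and (8.6)]{chr}}]\label{amp}
A semidualizing $R$-complex $C$ satisfies $\sup(C)-\inf(C)\leq\dim(R)-\depth(R)$. If $R$ is Cohen-Macaulay, then $C$ is a shift of a maximal Cohen-Macaulay module. If $R$ is Gorenstein, then $C$ is a shift of $R$.
\end{fact}

\begin{fact}[{\cite[Chapter~V]{rd}, \cite[Sections~1--3]{chr}}]\label{dual}
Let $R$ be complete of depth $t$. It has a dualizing complex $D$ with $\inf(D)=0$. One has $\beta_i(D)=\dim_k\Ext_R^{t+i}(k,R)$, and $\RHom(M,D)\simeq\shift^{-t}M^\vee$ when the total homology of $M$ has finite length.

If $C$ is semidualizing, then so is $C^\dagger=\RHom(C,D)$, and $C^{\dagger\dagger}\simeq C$. Evaluation gives an isomorphism
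$$C\lotimes C^\dagger\simeq\RHom(\RHom(C,C),D)\simeq D.$$
In particular, if $\inf(C)=0$, then $\inf(C^\dagger)=0$ and
\begin{equation}\label{poincare}
\beta_i(D)=\sum_{j=0}^i\beta_j(C)\beta_{i-j}(C^\dagger)\qquad\text{for all }i\geq0.
\end{equation}
\end{fact}

\begin{fact}[{\cite[IV.A.3, proof of Theorem~1]{serre}}]\label{serre}
Let $K$ be the Koszul complex on a system of parameters generating $\q$, and set $\q^j=R$ for $j\leq0$. For $n\gg0$, the subcomplex of $K$ with terms $\q^{n-i}K_i$ is exact.
\end{fact}

\end{document}
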